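\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}

\def\mA{\mathcal{A}}
\def\mC{\mathcal{C}}
\def\mG{\mathcal{G}}
\def\mP{\mathcal{P}}
\def\mU{\mathcal{U}}
\def\mV{\mathcal{V}}
\def\mW{\mathcal{W}}
\def\mX{\mathcal{X}}
\def\R{{\bf R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Positive scalar curvature on continuous foliations]{Positive scalar curvature on foliations: the transversally continuous case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a foliation of a possibly noncompact manifold $M$, with smooth leaves and with holonomy that is only assumed to be continuous. Let $k^F$ be the scalar curvature of a leafwise metric, which need not be complete. Assuming that the holonomy groupoid or the homotopy groupoid of $F$ is Hausdorff, we prove that $\inf(k^F)\leq 0$ whenever $M$ is enlargeable. For these foliations, this removes both the transverse smoothness and the spin condition from a theorem of Su and Zhang. The result follows from a foliated cube inequality. For closed $M$, enlargeability can be replaced by rational essentialness.
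\end{abstract}

\maketitle

\section{Introduction}\label{s0}

The Lichnerowicz vanishing theorem was extended to spin foliations by Connes \cite{Co86}, and to foliations of spin manifolds by Zhang \cite{Z17}. The enlargeability obstruction of Gromov and Lawson \cite{GL83} has also been extended to foliations, first on compact manifolds \cite{BH19,Z19}. Su and Zhang then treated noncompact manifolds, and so confirmed a statement of Gromov \cite{Gr96} on hyper-Euclidean spaces.

\begin{thm}[Su--Zhang \cite{SZ}]\label{tSZ}
Let $(M,g^{TM})$ be an enlargeable Riemannian manifold, complete or not, and let $F\subseteq TM$ be a smooth integrable subbundle with leafwise scalar curvature $k^F$. If $TM$ or $F$ is spin, then $\inf(k^F)\leq 0$.
\end{thm}

Later work covers area enlargeable complete metrics \cite{SWZ}, band widths \cite{Ch26} and long necks \cite{CS26}, for smooth foliations and under spin conditions. When $F=TM$, the spin condition is known to be unnecessary \cite{CS21,BZ,Bi}.

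Transverse smoothness is essential to the proof of Theorem \ref{tSZ}. That proof takes place on the Connes fibration, whose construction uses the derivative of the holonomy. In this paper we consider foliations whose holonomy has no derivative, and we make no spin assumption.

Let $M$ be a topological $n$-manifold without boundary. A \emph{$C^{\infty,0}$ foliation} $F$ of rank $p$ and codimension $q=n-p$ is given by an atlas with values in $\R^p\times\R^q$ and transition maps
\[
(x,\tau)\longmapsto\big(x'(x,\tau),\tau'(\tau)\big).
\]
Here all $x$-derivatives of $x'$ are continuous in $(x,\tau)$, and $\tau'$ is just a homeomorphism. Let $g^F$ be a Riemannian metric on the leaves, all of whose leafwise derivatives are continuous, and let $k^F$ be its scalar curvature.

We call $F$ \emph{of Hausdorff type} if its holonomy groupoid or its homotopy groupoid is Hausdorff. The second alternative is the hypothesis of Benameur and Heitsch \cite{BH19}. Foliations without holonomy are of Hausdorff type. So are foliations with $\pi_1$-injective leaves, such as the suspension of any group action by homeomorphisms.

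We call $(M,g^F)$ \emph{enlargeable along $F$} if, for each $\varepsilon>0$, some oriented covering $M_\varepsilon$ of $M$ has a continuous map $f_\varepsilon:M_\varepsilon\to S^n(1)$ which is constant outside a compact set, has nonzero degree, and is $\varepsilon$-Lipschitz along the leaves. An enlargeable Riemannian manifold has this property for the induced leafwise metric. Our main result is the following.

\begin{thm}\label{t1}
Let $F$ be a $C^{\infty,0}$ foliation of Hausdorff type on $M$. If $(M,g^F)$ is enlargeable along $F$, then $\inf(k^F)\leq0$.
\end{thm}

There is no restriction on $p$ or $q$, and neither completeness nor bounded geometry is assumed. Theorem \ref{t1} follows from a foliated form of Gromov's cube inequality.

\begin{thm}\label{t2}
Let $F$ be a $C^{\infty,0}$ foliation of Hausdorff type on an oriented manifold $M$, and let $U\subseteq M$ be open. Let
\[
f=(f_1,\dots,f_n):U\longrightarrow Q=\prod_{i=1}^n\Big(-\frac{d_i}2,\frac{d_i}2\Big)
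\]
be a proper continuous map of nonzero degree, with each $f_i$ $1$-Lipschitz along the leaves. Then
\begin{align}\label{1.1}
\inf_U\,(k^F)\leq4\pi^2\sum_{i=1}^n\frac1{d_i^2}.
\end{align}
\end{thm}

For $F=TM$ the optimal coefficient is $4\pi^2(n-1)/n$ (cf. \cite{Bi}), so $4\pi^2$ is the best coefficient valid in all dimensions. On closed manifolds the same method gives the following.

\begin{thm}\label{t3}
Let $M$ be closed, connected and oriented, and let $F$ be a $C^{\infty,0}$ foliation of Hausdorff type on $M$ with $k^F>0$. Then the fundamental class of $M$ maps to zero in $H_n(B\pi_1(M);{\bf Q})$. In particular, $M$ is not aspherical.
\end{thm}

For $F=TM$, Theorem \ref{t3} is the main result of \cite{OA1}.

One would like to have Theorem \ref{t1} for all $C^{\infty,0}$ foliations. We have not been able to prove or disprove this. In particular, our results do not cover Theorem \ref{tSZ} for smooth foliations both of whose groupoids are non-Hausdorff (cf. Remark \ref{r2}).

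Our proof reduces Theorem \ref{t2} to Bi's weighted cube inequality \cite{Bi} on a smooth manifold of much larger dimension. We first arrange coverings of the leaves into a family over a parameter space, which absorbs the transverse directions. We then stretch the fibres until the extra equations introduced in the first step no longer contribute to the cube inequality.

Both steps have predecessors for $F=TM$. Families of coverings go back to \cite{GL83,CGM}. They are combined with a stretching of distance coordinates by OpenAI \cite{OA1} and by Ma, Wang, Xie, Yu and Zhu \cite{MWXYZ}. The stretching is due to OpenAI \cite{OA1,OA2}, and is related to Schoen and Yau's use of Jang's equation \cite{SY81}. In particular, a threshold on the slope, a slope-dependent right-hand side and a telescoping trace all appear in \cite{OA2}. We prove a variant from scratch. It loses a logarithm of the number of functions, which is harmless here and allows a short proof. The main new point is a parameter space that can be built from continuous holonomy alone.

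\section{Proof of Theorems \ref{t1}, \ref{t2} and \ref{t3}}\label{s1}

Section \ref{s1.1} contains the analysis, and does not involve foliations. Sections \ref{s1.2} and \ref{s1.3} construct the family of leaves and compute a degree on it. Theorem \ref{t2} is proved in Section \ref{s1.4}, and the other two theorems in Section \ref{s1.5}.

\subsection{Stretching a family of metrics}\label{s1.1}

For a metric $g$ with scalar curvature $k^g$, a function $\omega$ and a vector field $V$, put
\begin{align}\label{2.1}
S(g,\omega)=k^g-2\Delta\omega-|d\omega|^2,\qquad \Div_\omega V=\Div V+V(\omega),
\end{align}
where $\Delta=\Div\nabla$.

\begin{lemma}\label{l1}
Let $(B,g)$ be a closed Riemannian manifold, let $\omega,\varphi\in C^\infty(B)$, and let $r>0$ and $m\geq3$. There are $v\in C^\infty(B)$ and a smooth vector field $V$ with $|V|<1$ such that, if
\[
g'^{-1}=g^{-1}-V\otimes V,\qquad \omega'=\omega+\tfrac12\log(1-|V|^2),
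\]
then $|v-\varphi|<r$, $|dv|_{g'}\leq\frac12$, and
\begin{align}\label{2.2}
S(g',\omega')\geq S(g,\omega)-\frac{27\log m}{r^2}\Big(4\,V(\varphi)^2+\frac1m\Big)
\end{align}
at every point where $|d\varphi|_g\leq1$. If $g,\omega,\varphi$ depend smoothly on parameters, so do $v$ and $V$. If $\varphi\equiv0$, then $v\equiv0$ and $V\equiv0$.
\end{lemma}

\begin{proof}
Fix a smooth function $J$ on $[0,\infty)$ such that $J(t)=1$ for $t\leq\frac1{16}$, $J(t)=4t$ for $t\geq1$, and $\log J$ is a convex function of $\log t$. Then $J\geq\max(1,4t)$ and $0\leq tJ'\leq J$. For $\ell\geq0$ set
\[
c=\big(J(\ell^2)+\ell^2/m^2\big)^{-1/2},\qquad b=(1-c^2)^{1/2}.
\]
Then $b'(\ell)>0$, $b\to1$ as $\ell\to\infty$, and $b/\ell$ is a smooth positive function of $\ell^2$. Moreover,
\begin{align}\label{2.3}
b\leq\frac1m\ \text{ if }\ \ell\leq\frac14,\qquad c\ell\leq\frac12,\qquad 0\leq\frac{d\log(c\ell)}{d\log\ell}\leq1.
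\end{align}
Set also
\[
\alpha=\frac1{\log m},\qquad a=(b^2+m^{-2})^{\frac{1-\alpha}2},\qquad \Phi(t)=\frac{\pi}{\alpha r}\tan\frac{\pi t}{2r}\quad(|t|<r).
\]
Since $0<\alpha<1$ and $m^\alpha=e$, we have
\begin{align}\label{2.4}
b\leq a\leq e\Big(b+\frac1m\Big),\qquad 0\leq b\frac{da}{db}\leq(1-\alpha)a,\qquad \Phi'=\frac{\pi^2}{2\alpha r^2}+\frac\alpha2\Phi^2.
\end{align}
Given a function $v$, evaluate $a,b,c$ at $\ell=|dv|$ and put $V=(b/\ell)\nabla v$. We solve
\begin{align}\label{2.5}
\Div_\omega V=a\,\Phi(v-\varphi),\qquad |v-\varphi|<r.
\end{align}
Where $dv\neq0$, write $\nu=\nabla v/\ell$ and let $\Sigma$ denote the level set of $v$.

\emph{Solvability.} Equation (\ref{2.5}) is quasilinear and elliptic, and its right side is strictly increasing in $v$. By the maximum principle it has at most one solution, and its linearization is invertible. This gives the last two assertions of the lemma once existence is known.

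For existence, use the continuity method with $t\varphi$ in place of $\varphi$, $0\leq t\leq1$, starting from $v=0$. At a maximum of $v-t\varphi$ we have $dv=t\,d\varphi$ and $\nabla^2v\leq t\nabla^2\varphi$, so the left side of (\ref{2.5}) is bounded above. Minima are treated in the same way. As $a\geq1/m$, the function $|v-t\varphi|$ stays uniformly below $r$.

To bound the gradient, use the identity
\[
\Div_\omega(\nabla_VV)=V(\Div_\omega V)+\tr\big((\nabla V)^2\big)+({\rm Ric}-\nabla^2\omega)(V,V)
\]
at a positive maximum of $\ell$. The field $\nabla_VV=bb'\nu(\ell)\nu+(b^2/\ell)\nabla^\Sigma\ell$ is the image of $\nabla\ell$ under a positive definite endomorphism. Hence the left side is nonpositive at that point. Also $\nabla V=(b/\ell)\nabla^2v$ is symmetric there, and $da=0$. Therefore
\[
a\,\Phi'\cdot\big(b\ell-tV(\varphi)\big)\leq\max|{\rm Ric}-\nabla^2\omega|.
\]
Since $a\Phi'$ has a positive lower bound, $\ell$ is bounded. The H\"older estimate for the gradient \cite[Ch.~13]{GT} and the Schauder estimates now bound all derivatives of $v$. So (\ref{2.5}) has a smooth solution, and $|dv|_{g'}=c\ell\leq\frac12$.

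\emph{Curvature.} We work first where $dv\neq0$. Let $g_\Sigma$ and $A$ be the metric and second fundamental form of $\Sigma$. Recall that
\begin{align*}
k^g&=k^{g_\Sigma}-2\ell\,\Delta_\Sigma(\ell^{-1})-2\nu(\tr A)-(\tr A)^2-|A|^2,\\
\Delta\omega&=\Delta_\Sigma\omega-\langle\nabla^\Sigma\log\ell,\nabla^\Sigma\omega\rangle+\nu(\nu(\omega))+(\tr A)\nu(\omega).
\end{align*}
For a function $h$ put $D(h)=2h\nu(\Div_\omega(h\nu))+(\Div_\omega(h\nu))^2$. The two formulas above give
\begin{align}\label{2.6}
S(g,\omega)=S(g_\Sigma,\omega-\log\ell)-|\nabla^\Sigma\log\ell|^2-|A|^2-D(1).
\end{align}
Passing to $(g',\omega')$ preserves $g_\Sigma$, the function $\omega-\log\ell$ and the measure $e^\omega d{\rm vol}_g$. It multiplies $\ell$, $\nu$ and $A$ by $c$. Thus, with $S=S(g,\omega)$ and $S'=S(g',\omega')$,
\begin{align}\label{2.7}
S'-S=D(1)-D(c)+b^2|A|^2+|\nabla^\Sigma\log\ell|^2-|\nabla^\Sigma\log(c\ell)|^2.
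\end{align}
Expanding the definition of $D$ gives
\[
D(h)=h^2D(1)+2(\Div_\omega\nu)\,\nu(h^2)+\nu(\nu(h^2))-\nu(h)^2.
\]
As $b^2+c^2=1$, it follows that $D(1)-D(c)=D(b)+\nu(b)^2+\nu(c)^2$. By (\ref{2.3})--(\ref{2.5}) and (\ref{2.7}),
\begin{align}\label{2.8}
\begin{split}
S'-S&\geq a^2\Phi^2+2b\frac{da}{db}\,\Phi\,\nu(b)+\nu(b)^2+2ab\,\Phi'\cdot(\ell-\nu(\varphi))\\
&\geq\alpha a^2\Phi^2-2ab\,\Phi'\cdot(\nu(\varphi)-\ell)_+.
\end{split}
\end{align}
The last term tends to zero as $\ell\to0$, and $S'=S$ in the interior of the critical set of $v$. Hence $S'\geq S$ at all critical points.

At any other point with $|d\varphi|\leq1$, (\ref{2.4}) and (\ref{2.8}) give
\[
S'-S\geq-\frac{\pi^2}{\alpha r^2}\,ab\,(\nu(\varphi)-\ell)_+.
\]
If $\ell\leq\frac14$, then $ab\leq2e/m^2\leq e/m$. If $\nu(\varphi)>\ell>\frac14$, then
\[
ab\,\nu(\varphi)\leq e\,b^2\nu(\varphi)+e/m\leq4e\,V(\varphi)^2+e/m.
\]
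Since $\pi^2e<27$, this proves (\ref{2.2}).
\end{proof}

Let now $\pi:\mX\to P$ be a smooth submersion with $p$-dimensional fibres and a smooth fibrewise metric $g$, and let $\mA\subset\mX$ be compact. Derivatives and curvatures are taken along the fibres. Call an open set $O\subset P$ \emph{small} if $\mA\cap\pi^{-1}(O)$ lies in the interior of a product $O\times B$ embedded in $\mX$ over $O$, with $B$ a compact $p$-manifold with boundary. Every point of $P$ has a small neighborhood.

\begin{prop}\label{p1}
Let $\varphi_j$ be finitely many smooth functions near $\mA$, with $|d\varphi_j|_g\leq2$ on $\mA$. Suppose that $\varphi_j$ vanishes outside $\pi^{-1}(E_j)$, where $E_j$ is a compact subset of a small open set. Suppose that no point of $P$ lies in $E_j$ for more than $m$ indices $j$, where $m\geq3$. Then for all $r,\varepsilon>0$ there are smooth $g'\geq g$, $\omega$ and $v_j$ near $\mA$ such that, on $\mA$,
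\begin{align}\label{2.9}
|v_j-\varphi_j|<r,\qquad|dv_j|_{g'}\leq\varepsilon,\qquad S(g',\omega)\geq k^g-\frac{C_0\,p\log m}{r^2}.
\end{align}
Here $C_0$ is an absolute constant.
\end{prop}

\begin{proof}
We start from $g$ and $\omega=0$ and proceed in rounds. Suppose that a round starts with a metric $g_*$ and with $|d\varphi_j|_{g_*}\leq L$ on $\mA$. Fix $\rho>0$, and treat the indices $j$ one after another.

To treat $j$, take a product $O\times B$ as above with $E_j\subset O$. Extend the current metric, the current weight and $\varphi_j$ from a neighborhood of $\mA\cap\pi^{-1}(O)$ to the product of $O$ with the double of $B$. Do this so that $\varphi_j$ still vanishes over $O\setminus E_j$. Apply Lemma \ref{l1} on each fibre to $\varphi_j/L$, with $\rho/L$ in place of $r$, and call the resulting field $V_j$. Replace the metric and the weight by the new ones, and replace $\varphi_j$ by $Lv$. Nothing changes on fibres outside $E_j$, so the new data are smooth near $\mA$.

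The metrics increase, so all earlier gradient bounds persist. The inverse metric at the end of the round is $g_*^{-1}-\sum_jV_j\otimes V_j>0$, whence $\sum_j|V_j|^2_{g_*}\leq p$. Also $|V_j(\varphi_j/L)|\leq|V_j|_{g_*}$ on $\mA$. By (\ref{2.2}), the round lowers $S$ on $\mA$ by at most
\[
27(4p+1)L^2\rho^{-2}\log m.
\]
It moves each function by less than $\rho$, and it replaces the bound $L$ by $L/2$.

In round $k=0,1,\dots$ take $L=2^{1-k}$ and $\rho=2^{-k/2}r/4$, and stop when the gradient bound is at most $\varepsilon$. Then $\sum\rho<r$ and $\sum L^2\rho^{-2}\leq128r^{-2}$, which gives (\ref{2.9}).
\end{proof}

\subsection{Distance functions on the leaves}\label{s1.2}

Until the end of Section \ref{s1.4} we work in the setting of Theorem \ref{t2}. Being of Hausdorff type passes to coverings of $M$, because an arrow upstairs is determined by its end points and its image downstairs. After passing to a double covering, we may thus assume that $F$ is oriented.

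Let $\mG$ be the homotopy groupoid of $F$ if it is Hausdorff. Otherwise, let $\mG$ consist of leafwise paths, two of which are identified if they have the same holonomy and are homotopic in $M$ relative to their end points. In both cases $\mG$ is Hausdorff. It has the usual charts, each a product of two plaques and a transversal.

Each source fibre of $\mG$ is a regular covering of a leaf. A covering $\Lambda$ of a leaf that is isomorphic to a source fibre will be called a \emph{leaf cover}. A pointed leaf cover is determined, up to a unique isomorphism, by the image of its base point in $M$. Two points $x,x'\in\Lambda$ determine an arrow $[x,x']\in\mG$.

Fix $0<\kappa<1$. The open sets $M_j=f^{-1}(\kappa^jQ)$, $j=1,2$, are relatively compact in $U$. On $M_1$ put
\[
\zeta=\min_i\big(\kappa d_i/2-|f_i|\big),\qquad\varrho=\max(1,\zeta_0/\zeta),
\]
where $\zeta_0>0$ is the infimum of $\zeta$ on $M_2$. For an arrow $\gamma$ with end points in $M_1$, let $|\gamma|\in[0,\infty]$ be the infimum of the $\varrho^2g^F$-lengths of leafwise paths in $M_1$ that represent $\gamma$. Write $\dist(x,x')=|[x,x']|$.

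\begin{lemma}\label{l2}
The function $\gamma\mapsto|\gamma|$ is continuous. For $R<\infty$, the arrows with $|\gamma|\leq R$ and with source in a given compact subset of $M_1$ form a compact set.
\end{lemma}

\begin{proof}
A path can be moved to nearby leaves and nearby end points, so $|\gamma|$ is upper semicontinuous. The function $\log\zeta$ is Lipschitz along the leaves for $\varrho^2g^F$. Hence paths of bounded length that start in a compact subset of $M_1$ stay in a compact subset of $M_1$. Cut a sequence of such paths into boundedly many pieces lying in charts, and apply the Arzel\`a--Ascoli theorem. A subsequence converges to a leafwise path of no greater length, and the classes converge in $\mG$. This proves compactness. Since $\mG$ is Hausdorff, these compact sets are closed, which gives lower semicontinuity.
\end{proof}

Let $T$ be a finite disjoint union of open $q$-discs, each mapped into $M_1$ as a transversal of a foliation chart. Let $\beta:T\to[0,1]$ be continuous with compact support. We choose them so that every point of $\overline M_2$ is joined to a point of $\{\beta=1\}$ by an arrow with $|\gamma|<1$.

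A \emph{site} $s$ of a leaf cover $\Lambda$ is a point of $\Lambda$ together with a point $\tau(s)\in T$ having the same image in $M$. We write $\beta(s)=\beta(\tau(s))$. Two sites determine an arrow $[s,s']$ of the groupoid $G=T\times_M\mG\times_MT$. This groupoid is a Hausdorff $q$-manifold, and its source map is a local homeomorphism to $T$.

Finitely many sites $s_0,\dots,s_k$ can therefore be \emph{transported} to the leaf covers through all points near $\tau(s_0)$, by continuing the arrows $[s_0,s_j]$. The units of $G$ form an open and closed set. So under transport equal sites stay equal, and distinct sites stay distinct.

Fix $R\geq2$ and put $r=R/8$. Let $K\geq3$ be an integer which bounds the number of sites over ${\rm Supp}(\beta)$ within distance $5R$ of any site. The leaves have uniformly bounded geometry over the compact set $\overline M_1$, and $\varrho\geq1$. We may therefore take
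\begin{align}\label{2.10}
K\leq e^{C_1R},
\end{align}
with $C_1$ independent of $R$.

For a site $s$ of $\Lambda$ and a point $x\in\Lambda$ over $M_2$, set
\begin{align}\label{2.11}
\varphi_s(x)=\big(R\beta(s)-\dist(s,x)\big)_+.
\end{align}
This is continuous in the arrow $[s,x]$, locally $1$-Lipschitz in $x$ for $g^F$, and $\max_s\varphi_s(x)\geq R-1$.

Call a family of numbers $v=(v_s)$ \emph{admissible at $x$} if $|v_s-\varphi_s(x)|\leq r$ for all sites $s$. Such a family defines a probability measure $w(v)$ on the sites, by
\begin{align}\label{2.12}
w(v)_s=\frac{(v_s-2r)_+}{\sum_{s'}(v_{s'}-2r)_+}.
\end{align}
The denominator is at least $r$. Every site $s$ in the support of $w(v)$ satisfies
\begin{align}\label{2.13}
\beta(s)>1/8,\qquad\dist(s,x)<R.
\end{align}
In particular, the support has at most $K$ elements.

\subsection{The parameter space}\label{s1.3}

A \emph{marking} of a leaf cover is a tuple $z=(t_1s_1,\dots,t_Ks_K)$ with $t_i\geq0$ and $\sum t_i=1$. Here $s_i$ is a site, specified only when $t_i>0$, and these sites are distinct. As in Milnor's join construction, the isomorphism class of a marking is recorded by the numbers $t_i$ and the arrows $[s_i,s_j]$. A marked leaf cover has no nontrivial automorphism.

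Let $Y$ be the set of isomorphism classes of markings with $\dist(s_i,s_j)\leq3R$ and $\beta(s_i)\geq\frac1{16}$. Let $Y^\circ\subset Y$ be defined by the corresponding strict inequalities. Let $Y_0\subset Y^\circ$ be defined by $\dist(s_i,s_j)\leq2R$ and $\beta(s_i)\geq\frac18$.

By Lemma \ref{l2}, the arrows occurring in $Y$ lie in a compact set $H\subset G$. Choose a topological embedding $\iota:H\to\R^{2q+1}$, and define
\begin{align}\label{2.14}
\Theta:Y\to\R^N,\qquad\Theta(z)=\Big((t_i)_i,\ \big(t_it_j\,\iota([s_i,s_j])\big)_{i,j}\Big).
\end{align}
We add a zero coordinate if necessary, so that $N$ is odd and $N\leq K+(2q+1)K^2+1$. The map $\Theta$ is injective, and we use it to topologize $Y$. Then $Y$ and $Y_0$ are compact.

For $y\in\R^N$ let $I(y)=\{i\leq K:y_i>\frac1{2K}\}$. If $\delta<\frac1{4K}$ and $|\Theta(z)-y|<\delta$, then $I(y)$ is nonempty and $t_i>\frac1{4K}$ for $i\in I(y)$.

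The source map is locally injective and $H$ is compact. So distinct arrows of $H$ with the same source have $\iota$-images a definite distance apart. We can thus fix $0<\delta<\frac1{4K}$ with the following property.
\begin{itemize}
\item[$(*)$] Let $z,z'\in Y$, with $\Theta(z)$ and $\Theta(z')$ at distance less than $\delta$ from $y$. If $\tau(s_i)=\tau(s_i')$ for one $i\in I(y)$, then $[s_i,s_j]=[s_i',s_j']$ for all $j\in I(y)$.
\end{itemize}

Let $\mP$ be the set of isomorphism classes of triples
\[
\varpi=\big(\Lambda,\,y,\,(s_i)_{i\in I(y)}\big),
\]
where the $s_i$ come from a marking $z\in Y^\circ$ of $\Lambda$ with $|\Theta(z)-y|<\delta$. Let $\mX$ be the set of isomorphism classes of pairs $(\varpi,x)$, where $x\in\Lambda$ lies over $M_2$.

\begin{lemma}\label{l3}
The sets $\mP$ and $\mX$ are oriented Hausdorff topological manifolds, of dimensions $q+N$ and $n+N$. The map $\mX\to\mP$ is locally a projection, with $C^{\infty,0}$ transition maps and oriented $p$-dimensional fibres. The natural map $\Pi:\mX\to M_2\times\R^N$ is a local homeomorphism.
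\end{lemma}

\begin{proof}
By $(*)$, the map $\varpi\mapsto(\tau(s_i),y)$ is injective on the part of $\mP$ where $i\in I(y)$. Its image is open in $T\times\R^N$, since a short transport keeps a marking in $Y^\circ$ and changes $\Theta$ continuously. Take these maps as charts. By transport and $(*)$, the arrow $[s_i,s_j]$ is a continuous function in the $i$-th chart. So the transition maps are locally products of a holonomy map with the identity of $\R^N$.

Two points of $\mP$ with different $y$ can be separated, and two points with the same $y$ lie in a common chart. Hence $\mP$ is Hausdorff.

Over the $i$-th chart, the map $(\varpi,x)\mapsto([s_i,x],y)$ identifies $\mX$ with an open subset of the Hausdorff space $(T\times_M\mG)\times\R^N$. The remaining assertions follow from the charts of $\mG$ and the orientations of $M$ and $F$.
\end{proof}

Let $\widehat\mW$ be the space of pairs $(\varpi,z)$, where $z$ is a marking of the leaf cover of $\varpi$ whose class lies in $Y_0$. Convergence means convergence of $\varpi$, of the weights $t_j$, and of the arrows $[s_i(\varpi),s_j(z)]$ for those $j$ whose limit weight is positive. This space is locally compact and Hausdorff.

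The symmetric group $\mathfrak S_K$ acts on $\widehat\mW$ by permuting the entries of $z$. The quotient $\mW$ consists of pairs $(\varpi,w)$, where $w$ is a probability measure on sites. By (\ref{2.13}), the formula $(\varpi,x)\mapsto(\varpi,w(\varphi(x)))$ defines a continuous map $w_\varphi:\mX\to\mW$. By (\ref{2.13}) and Lemma \ref{l2}, the map $(f,w_\varphi):\mX\to\kappa^2Q\times\mW$ is proper.

Write $S^N=\R^N\cup\{\infty\}$.

\begin{prop}\label{p2}
There is a continuous map $u:\mW\to S^N$, equal to $\infty$ outside a compact set $\mC$, such that:

{\rm (i)} if $(\varpi,w)\in\mC$, then the support of $w$ contains the sites $s_i(\varpi)$, $i\in I(y)$;

{\rm (ii)} the map $(f,u\circ w_\varphi)$ on $\mX$ is proper and of nonzero degree over $\kappa^2Q\times\R^N$.
\end{prop}

\begin{proof}
We use \v Cech cohomology with rational coefficients and compact supports. If $\mathfrak S_K$ acts on a locally compact space $\widehat Z$ with quotient $Z$, summation over the group defines the transfer $H_c^*(\widehat Z)\to H_c^*(Z)$ (cf. \cite[II.19]{Br}). It is natural for proper equivariant maps and for extension by zero from invariant open sets. It multiplies classes pulled back from $Z$ by $K!$. When $Z$ is an oriented manifold, we define the integral of a top degree class on $\widehat Z$ to be the integral of its transfer.

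Let $\mU\subset\widehat\mW$ be the set where $|\Theta(z)-y|<\delta$ and $s_i(z)=s_i(\varpi)$ for some $i\in I(y)$. By $(*)$, this equality then holds for all $i\in I(y)$. The set $\mU$ is open, because the units of $G$ are open. The map
\begin{align}\label{2.15}
\mU\to Y_0\times B_\delta,\qquad(\varpi,z)\mapsto\big(z,\,y-\Theta(z)\big)
\end{align}
is a homeomorphism, where $B_\delta\subset\R^N$ is the open ball of radius $\delta$. Indeed, $z$ and $y$ determine $\varpi$, continuously in the charts of Lemma \ref{l3}.

Since $Y_0$ is compact, the generator of $H_c^N(B_\delta)$ pulls back to a class in $H_c^N(\mU)$. Let $\widehat\theta\in H_c^N(\widehat\mW)$ be its extension by zero, and let $\theta\in H_c^N(\mW)$ be the transfer of $\widehat\theta$. Let $\mu$ be the generator of $H_c^n(\kappa^2Q)$. We claim that
\begin{align}\label{2.16}
\int_\mX(f,w_\varphi)^*(\mu\times\theta)=\pm K!\,\deg(f).
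\end{align}

Let $\widehat M$ be the space of pairs $(x,z)$, where $x\in M_2$ and $z$ is a marking of the leaf cover based at $x$ with underlying measure $w(\varphi(x))$. Then $\widehat M/\mathfrak S_K=M_2$. Put
\[
\widehat\mX=\mX\times_\mW\widehat\mW=\mX\times_{M_2}\widehat M.
\]
The left side of (\ref{2.16}) is the integral over $\widehat\mX$ of the pullback of $\mu\times\widehat\theta$. This class is supported in the preimage of $\mU$.

The map $\Pi$ lifts to a local homeomorphism $\widehat\mX\to\widehat M\times\R^N$. By (\ref{2.15}), the lift carries the preimage of $\mU$ homeomorphically onto
\[
\{(x,z,y):|y-\Theta(z)|<\delta\}.
\]
This homeomorphism preserves integrals. To see this, note that a top degree class is a sum of classes with arbitrarily small supports, and that $\Pi$ is locally an oriented homeomorphism.

We are left with the integral over $\widehat M\times\R^N$ of the pullback of the generator under $(f(x),y-\Theta(z))$. This map is properly homotopic to $(f(x),y)$, which factors through $M_2\times\R^N$. So the integral is $\pm K!\deg(f)$, and (\ref{2.16}) follows.

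The class $\theta$ comes from $H_c^N(\mW_0)$, where the open set $\mW_0\subset\mW$ is the image of $\mU$. By Serre's theorem \cite[Ch.~V]{Se}, a rational class of odd degree $N$ on a finite complex has a nonzero multiple that is induced by a map to $S^N$. By continuity of \v Cech cohomology, the same holds on the one-point compactification of $\mW_0$. Choose such a map $u$ for $\theta$, equal to $\infty$ near the added point, and extend it by $\infty$ to $\mW$. Then (i) holds because $\mC\subset\mW_0$, and (ii) follows from (\ref{2.16}).
\end{proof}

\subsection{Reduction to a smooth manifold}\label{s1.4}

We use the following theorem of Bi \cite[Theorem 1.1]{Bi}, in the case of infinite effective dimension. It holds in all dimensions and needs no spin condition.

\begin{thm}[Bi]\label{tB}
Let $(X,g^{TX})$ be a compact oriented smooth Riemannian $k$-manifold with boundary. Let $\Psi:(X,\partial X)\to([-1,1]^k,\partial[-1,1]^k)$ be continuous and of nonzero degree, and let $D_j$ be the distance between $\{\Psi_j=-1\}$ and $\{\Psi_j=1\}$. If $S(g^{TX},\omega)\geq\sigma>0$ for some $\omega\in C^\infty(X)$, then $\sigma\leq4\pi^2\sum_jD_j^{-2}$.
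\end{thm}

\begin{proof}[Proof of Theorem \ref{t2}]
We may assume that $\sigma=\inf_U(k^F)>0$. Fix $\eta>0$.

\emph{Step 1: a smooth family.} Choose relatively compact open sets $\mP_1\Subset\mP_0\Subset\mP$ such that $\mP_1$ contains the projection of $\mC$. By Thom's theorem \cite{Th}, every integral homology class of a pair has a nonzero multiple represented by a compact oriented smooth manifold with boundary. Apply this to the orientation class in $H_{q+N}(\mP,\mP\setminus\overline\mP_0)$, and restrict to the preimage of $\mP_0$. We obtain an oriented smooth manifold $P$ and a proper map $P\to\mP_0$, which has the same nonzero degree over each component.

Let $\pi:\mX_P\to P$ be the pullback of $\mX$. The map $\mX_P\to\mX|_{\mP_0}$ is locally the product of $P\to\mP_0$ with an identity map. So Proposition \ref{p2}(ii) also holds on $\mX_P$.

Let $\mV\subset\mX_P$ be the open set where $\varpi\in\mP_1$, $f(x)\in\kappa^3Q$, and $\dist(s_i,x)<R$ for some $i\in I(y)$. Let $\mA$ be its closure. On $\mA$ we have $\dist(s_j,x)\leq4R$ for all $j\in I(y)$, so $\mA$ is compact by Lemma \ref{l2}.

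A neighborhood of $\mA$ has a smooth structure which is compatible with its $C^{\infty,0}$ charts and makes $\pi$ a submersion. This follows, one chart at a time, as in Whitney's smoothing theorem (cf. \cite[Ch.~2]{Hi}). Suppose that the structure is given on an open set $W$, and let $(\pi,\xi)$ be a further chart with domain $W'$. On $W\cap W'$ replace $\xi$ by a smooth map that is close to it in the fine topology for fibrewise derivatives. On $W'\setminus W$ keep $\xi$. The result is again a chart, and it extends the smooth structure over $W'$.

By approximating $g^F$ in the fibrewise $C^2$ norm, choose a smooth fibrewise metric $g\geq g^F$ near $\mA$ with $k^g\geq\sigma-\eta$ on $\mA$.

\emph{Step 2: stretching.} Cover $\pi(\mA)$ by finitely many small open sets $O_a$, with multiplicity at most $q+N+1$. A site $s$ for which $\varphi_s$ is not identically zero on a fibre of $\mA$ lies within distance $5R$ of the sites $s_i(\varpi)$. By Lemma \ref{l2}, we may take the $O_a$ so small that, over $O_a$, all such sites belong to a list of at most $K$ distinct sites $s_{a,l}$ varying continuously.

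Choose smooth functions $\rho_a\geq0$ and $0\leq\chi_a\leq1$ with compact supports in $O_a$, such that $\sum\rho_a=1$ on $\pi(\mA)$ and $\chi_a=1$ on ${\rm Supp}(\rho_a)$. By convolution in charts and a partition of unity, approximate $\varphi_{s_{a,l}}$ within $r/2$ by a smooth function $\varphi_{a,l}$ with $|d\varphi_{a,l}|_g\leq2$.

Given $\varepsilon>0$, apply Proposition \ref{p1} to the functions $\chi_a\varphi_{a,l}$, with $r/2$ in place of $r$ and with $m=K(q+N+1)$. Call the results $g'$, $\omega$ and $v_{a,l}$. By (\ref{2.10}) we have $\log m=O(R)$, while $r=R/8$. Hence
\begin{align}\label{2.17}
S(g',\omega)\geq\sigma-\eta-\frac{C_2}R\qquad\text{on }\mA,
\end{align}
where $C_2$ is independent of $R$, $\eta$ and $\varepsilon$.

For a site $s$ put $v_s=\sum\rho_av_{a,l}$, where the sum runs over the pairs $(a,l)$ with $s_{a,l}=s$. If $s$ is missing from the list over $O_a$, then $\varphi_s=0$ on the corresponding fibre of $\mA$. Thus $v$ is admissible at each point of $\mA$, and
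\begin{align}\label{2.18}
|dv_s|_{g'}\leq\varepsilon\qquad\text{on }\mA.
\end{align}
Equality and distinctness of sites are preserved by transport, so $v$ defines a continuous map $w_v:\mA\to\mW$.

The families $(1-t)\varphi+tv$, $0\leq t\leq1$, are admissible too. By (\ref{2.13}) and Proposition \ref{p2}(i), the resulting maps to $S^N$ equal $\infty$ at all points of $\mA\setminus\mV$ where $f\in\kappa^3Q$. For the same reason, $u\circ w_\varphi=\infty$ on $f^{-1}(\kappa^3Q)\setminus\mV$. It follows that $(f,u\circ w_v)$, restricted to $\mV$, is proper and of nonzero degree over $\kappa^3Q\times\R^N$.

We now choose $\varepsilon$. Fix $D>0$. The map $u$ is continuous, is constant outside $\mC$, and does not depend on $\varepsilon$. By (\ref{2.12}), we can therefore take $\varepsilon$ so small that the following holds.
\begin{itemize}
\item[$(**)$] Suppose that two admissible families over the same $\varpi$ differ by at most $\varepsilon D$ at each site, and that their $u$-values lie in $[-2,2]^N$. Then these values differ by at most $1$ in each coordinate.
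\end{itemize}

\emph{Step 3: the cube inequality.} The set of points of $\mV$ where $f\in\kappa^4\overline Q$ and $u\circ w_v\in[-1,1]^N$ is compact. Let $X\subset\mV$ be a compact smooth domain which contains this set in its interior, and on which $u\circ w_v\in[-2,2]^N$. Truncate the $n+N$ functions $2f_i/(\kappa^4d_i)$ and $(u\circ w_v)_j$ at $\pm1$. This gives a map $\Psi$ as in Theorem \ref{tB}.

Choose a metric $g^{TP}$ on $P$ and a horizontal distribution for $\pi$. For $0<t\leq1$ put
\[
g_t^{TX}=g'\oplus t^{-2}\pi^*g^{TP}.
\]
After the base coordinates are rescaled, these metrics converge locally and smoothly to the product of a fibre with a Euclidean space. So $S(g_t^{TX},\omega)\to S(g',\omega)$ uniformly on $X$ as $t\to0$.

Consider paths in $X$ of $g_t^{TX}$-length at most $L$, for a sequence $t\to0$. Since $g_t^{TX}\geq g_1^{TX}$, a subsequence converges to a path in $X$ that lies in one fibre and has $g'$-length at most $L$. Along this path $f_i$ changes by at most $L$, because $g'\geq g^F$. By (\ref{2.18}), each $v_s$ changes by at most $\varepsilon L$. In view of $(**)$, the distances in Theorem \ref{tB} satisfy
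\[
\liminf_{t\to0}D_i\geq\kappa^4d_i\quad(i\leq n),\qquad\liminf_{t\to0}D_j\geq D\quad(j>n).
\]
From (\ref{2.17}) and Theorem \ref{tB} we conclude that
\begin{align}\label{2.19}
\sigma-\eta-\frac{C_2}R\leq4\pi^2\Big(\kappa^{-8}\sum_{i=1}^nd_i^{-2}+ND^{-2}\Big).
\end{align}
Let first $D\to\infty$, then $R\to\infty$ and $\eta\to0$, and finally $\kappa\to1$. This proves (\ref{1.1}).
\end{proof}

\subsection{Enlargeable and essential manifolds}\label{s1.5}

\begin{proof}[Proof of Theorem \ref{t1}]
We may assume that $f_\varepsilon$ equals the south pole of $S^n(1)\subset\R^{n+1}$ outside a compact set. Let $U\subset M_\varepsilon$ be the preimage of the part of the northern hemisphere where the first $n$ coordinates have absolute value less than $n^{-1/2}$. These coordinates, divided by $\varepsilon$, give a map on $U$ as in Theorem \ref{t2}, with $d_i=2/(\varepsilon\sqrt n)$. The lifted foliation is of Hausdorff type. Hence $\inf(k^F)\leq\pi^2n^2\varepsilon^2$ for every $\varepsilon>0$.
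\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Put $\Gamma=\pi_1(M)$ and $\sigma=\min(k^F)>0$. Suppose that some $\lambda\in H^n(B\Gamma;{\bf Q})$ has $\langle\lambda,[M]\rangle\neq0$. The existence of such a class passes to finite coverings, so we may assume that $F$ is oriented. Repeat the constructions of Sections \ref{s1.2} and \ref{s1.3} with $M_1=M_2=M$ and $\varrho=1$, omitting $f$. This time, choose the parity of $N$ so that $n+N$ is odd.

By our choice of $\mG$, the map from any leaf cover to $M$ lifts to the universal covering $\widetilde M$. Markings together with such a lift form a principal $\Gamma$-bundle over $Y_0$. So $\lambda$ determines a class $\lambda_Y\in H^n(Y_0)$. The pullback of this bundle to $\widehat M$ is also the pullback of $\widetilde M\to M$. Hence $\lambda_Y$ and $\lambda$ pull back to the same class on $\widehat M$.

In the proof of Proposition \ref{p2}, define $\widehat\theta$ from the product of $\lambda_Y$ with the generator of $H_c^N(B_\delta)$. The computation of (\ref{2.16}) then gives
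\[
\int_\mX w_\varphi^*\theta=\pm K!\,\langle\lambda,[M]\rangle\neq0.
\]
We obtain a map $u:\mW\to S^{n+N}$ which satisfies Proposition \ref{p2}(i), and for which $u\circ w_\varphi$ has nonzero degree. The three steps of Section \ref{s1.4} now apply, with all $n+N$ coordinates of $\Psi$ supplied by $u\circ w_v$. In place of (\ref{2.19}) they give
\[
\sigma-\eta-C_2/R\leq4\pi^2(n+N)D^{-2}.
\]
Letting $D\to\infty$, and then $R\to\infty$ and $\eta\to0$, we get $\sigma\leq0$. This is a contradiction.
\end{proof}

\begin{rem}\label{r1}
Neither completeness nor bounded geometry is needed, because the radius $R$ is independent of the size of $Q$. The constant $C_1$ in (\ref{2.10}) may be arbitrarily large, but its effect on (\ref{2.19}) disappears as $R\to\infty$.
\end{rem}

\begin{rem}\label{r2}
The Hausdorff condition gives the continuity of the functions (\ref{2.11}) and the separation property of $\mX$. Without it, the covers of nearby leaves may converge to a proper quotient of the cover of the limit leaf. Proposition \ref{p1} treats the functions in a chosen order, so the stretched metric need not descend to that quotient. This is what prevents us from extending the proof to all $C^{\infty,0}$ foliations.
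\end{rem}

\end{document}
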